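\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}

\title{Short-range and long-range order in every dimension:\\ the sharp block-gluing dichotomy for Hom shifts.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

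\begin{abstract}
The $d$-dimensional \emph{Hom shift} of a finite connected graph $G$ is the set of graph homomorphisms from $\Z^d$ to $G$. Its \emph{gluing gap} is the distance beyond which any two blocks of size $n$ can coexist in a configuration. For $d=2$, S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha proved that this gap is either linear or $O(\log n)$. We determine the dichotomy in every dimension. The gap is either linear or $O(\log^{d-1} n)$, and the second case occurs exactly when the first $d-1$ discrete homotopy groups of a graph associated with $G$ are finite. The bound is optimal: for every $d$ we construct a Hom shift with gap $\Theta(\log^{d-1} n)$. In particular the alternative between logarithmic and linear gaps fails whenever $d\ge3$. Each graph has a critical dimension above which its gap is linear, and all critical dimensions occur. We also find a graph whose gap is bounded in dimension two and linear in dimension three, which solves a problem of N.~Chandgotia and B.~Marcus.
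\end{abstract}

\section{Introduction}

\textbf{Multidimensional shifts of finite type} are sets of colorings of $\Z^d$ defined by finitely many local constraints. Although the constraints are local, a pattern can restrict what appears very far from it. This article is about how far.

\paragraph*{Quantified block gluing.}
A shift is block gluing when any two cubic patterns can be placed in one configuration as soon as their distance exceeds a constant. In dimension two this makes the entropy computable~\cite{PS15}. S.~Gangloff and M.~Sablik~\cite{GS21} let the distance depend on the size $n$ of the patterns. The resulting \emph{gap function} measures the range of order in the system. For general shifts of finite type it has many possible growth rates, including $\sqrt n$, as shown by V.~Salo and I.~T\"orm\"a~\cite{ST26}.

\paragraph*{Hom shifts.}
The Hom shift $X_G^d$ consists of the homomorphisms from the grid $\Z^d$ to a finite graph $G$. Proper colorings and the hard-core model are examples. We write $\gamma^d_G$ for its gap function. N.~Chandgotia and B.~Marcus~\cite{CM18} proved that when $G$ has no non-backtracking cycle of length four, $\gamma_G^d$ is bounded or linear. S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha~\cite{GHO22} treated all graphs in dimension two. They showed that $\gamma^2_G(n)=\Theta(n)$ if the \emph{square cover} of $G$ is infinite, that $\gamma_G^2(n)=O(\log n)$ otherwise, and that $\Theta(\log n)$ occurs. Which of the two cases holds is undecidable~\cite{CGHO25}.

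\paragraph*{Higher dimensions.}
The upper bound of~\cite{GHO22} rests on decomposing a cycle into a tree of simple cycles, and this ties it to dimension two. To our knowledge, no dichotomy valid for all graphs was known for any $d\ge3$. The dependence on $d$ was already raised in~\cite[Section~6]{CM18}, which asks for a graph whose gap is bounded for $d=2$ and unbounded for $d=3$.

\begin{problem*}
\textbf{1.} For which $G$ and $d$ is $\gamma_G^d$ linear? \textbf{2.} How large can it be when it is not linear?
\end{problem*}

\paragraph*{This article.}
We answer both questions. We associate with $G$ a graph $H_G$ built on its oriented edges (Definition~\ref{def.HG}), and consider its discrete homotopy groups $A_k(H_G)$ in the sense of~\cite{BKLW01}. The \emph{critical dimension} of $G$ is
\[\kappa(G):=\inf\{k\ge1 : A_k(H_G)\text{ is infinite}\}\in\{1,2,\dots,\infty\}.\]

\begin{maintheorem}\label{thm.A}
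Let $G$ be a finite connected graph with at least one edge, and let $d\ge2$. If $d>\kappa(G)$, then $\gamma_G^d(n)=\Theta(n)$. If $d\le\kappa(G)$, then $\gamma_G^d(n)=O(\log^{d-1}n)$.
\end{maintheorem}

\begin{maintheorem}\label{thm.B}
For every $d\ge2$ there is a graph whose critical dimension is $d$. There is a graph $Y$ with $17$ vertices such that $\gamma_Y^2(n)=O(1)$ and $\gamma_Y^3(n)=\Theta(n)$.
\end{maintheorem}

\begin{maintheorem}\label{thm.C}
For every $d\ge2$ there is a finite connected graph $K$ such that $\gamma_K^d(n)=\Theta(\log^{d-1}n)$.
\end{maintheorem}

Thus neither the criterion nor the rate of the two-dimensional dichotomy persists when $d\ge3$. A graph with finite square cover can have a linear gap, and a sublinear gap can grow faster than the logarithm. On the other hand, higher dimensions add no undecidability to the dichotomy: for graphs with finite square cover, an algorithm tells which case holds (Corollary~\ref{cor.decide}).

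\paragraph*{Gluing and quantitative topology.}
The topological steps of the proof adapt known ideas. The linear lower bound is a volume argument in the style of M.~Gromov~\cite{G78}. The use of finite homotopy groups to bound homotopies cell by cell follows S.~Ferry and S.~Weinberger~\cite{FW13}. Work of D.~Carranza and K.~Kapulkin~\cite{CK24} makes both available for graphs.

Such arguments lose a constant factor in the Lipschitz constant, which for a graph homomorphism means subdividing the grid. Block gluing allows no subdivision, and our main task is to find the cost of doing without it. We show that each direction costs at most a factor $O(\log n)$ (Lemma~\ref{lem.slow}), and that all $d-1$ factors can be necessary. The second fact is the hardest part of the article. It is proved by an induction in which one space direction is turned into the time of a homotopy of lower dimension.

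\paragraph*{Physical interpretation.}
The linear gap of three-colorings comes from their height function, whose slope cannot be undone at short distance. Theorem~\ref{thm.A} says that a linear gap always comes from a topological charge. When $\kappa(G)=1$ the charge is carried by lines, as for a height function. Otherwise it is a conserved flux through surfaces of dimension $\kappa(G)$, and it has an effect only when the faces of a block have at least this dimension.

\paragraph*{Structure of the article.}
Section~\ref{sec.def} contains definitions and the results that we quote. Section~\ref{sec.reduction} expresses the gap as a contraction time. Sections~\ref{sec.linear} and~\ref{sec.upper} prove the two cases of Theorem~\ref{thm.A}. Theorems~\ref{thm.B} and~\ref{thm.C} are proved in Sections~\ref{sec.spheres} and~\ref{sec.sharp}. Section~\ref{sec.open} states two questions.

\section{Definitions and notations}\label{sec.def}

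We write $\I{a,b}=[a,b]\cap\Z$. The norm $\|\cdot\|$ is the $\ell^1$ norm, $(e_i)$ is the standard basis, and logarithms are in base two. The symbols $O$ and $\Theta$ refer to large values of the variable, with constants that may depend on the graph and the dimension.

\subsection{Graphs}

Graphs are undirected and may have loops. Adjacency is written $a\sim b$. A graph is \textbf{reflexive} when every vertex has a loop. Throughout, $G$ is finite and connected and has at least one edge. Subsets of $\Z^k$ are graphs in which $x\sim y$ when $\|x-y\|=1$, and a site is even or odd according to the sum of its coordinates. A \textbf{map} between graphs always means a graph homomorphism. A walk of length $n$ is a map $p$ defined on $\I{0,n}$. We write $p^{-1}$ for its reverse and $p\odot q$ for concatenation. A constant walk is called a \textbf{pause}.

\begin{notation}
For $B\subset\Z^k$ and a graph $H$, let $\Delta_H(B)$ be the graph whose vertices are the maps $B\to H$, with $f\sim g$ when $f(x)\sim g(x)$ for all $x$. Its walks of length $T$ are the maps $B\times\I{0,T}\to H$.
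\end{notation}

\begin{definition}
Let $H$ be reflexive. A walk of length $T$ in $\Delta_H(B)$ is a \textbf{homotopy} in time $T$. It is a \textbf{contraction} if it ends at a constant map. We denote by $\tau_H^m(n)$ the least $T$ such that every map $\I{0,n}^m\to H$ contracts in time $T$.
\end{definition}

Maps extend to larger boxes by nearest-point projection, and contractions restrict to smaller ones. Hence $\tau_H^m(n)$ is non-decreasing in $m$ and $n$. Collapsing the coordinates of the box one after the other gives $\tau^m_H(n)\le mn$.

\subsection{Hom shifts and block-gluing}

The \textbf{Hom shift} $X_G^d$ is the set of maps $\Z^d\to G$, called configurations. A \textbf{block} of size $n$ is the restriction of a configuration to a translate of $\I{0,n-1}^d$.

\begin{definition}
The shift $X_G^d$ is \textbf{$(g,k)$-phased block gluing} if the following holds for any two blocks of the same size $n$ whose supports are at $\ell^\infty$ distance at least $g(n)$: after translating the second one by some $v\in\Z^d$ with $\|v\|_\infty<k$, both are restrictions of one configuration. The \textbf{phase} is the least $k$ for which such a $g$ exists. The \textbf{gap function} $\gamma_G^d$ is the least $g$ for this $k$.
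\end{definition}

\subsection{Discrete homotopy groups}

Let $H$ be a connected reflexive graph with a base vertex $o$. For $k\ge1$, the group $A_k(H)$ consists of the maps $\Z^k\to H$ equal to $o$ outside a finite set, up to homotopy through such maps~\cite{BKLW01}. The product is juxtaposition. In particular $A_1(H)$ consists of the closed walks at $o$, up to inserting or deleting pauses and up to homotopies fixing the endpoints.

A map $\Z^k\to H$ is \textbf{$M$-stable} if it factors through the nearest-point projection onto $\I{-M,M}^k$. The maps which are $M$-stable for some $M$ are the $k$-cubes of a cubical set (with connections) $NH$, whose faces are obtained by sending a coordinate to $\pm\infty$. The maps $\{0,1\}^k\to H$, extended by repeating their boundary values, are $1$-stable and form a cubical subset $N_1H$. The geometric realization $|Y|$ of a cubical set $Y$ is a CW complex with one $k$-cell for each non-degenerate $k$-cube.

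\begin{theorem}[\cite{CK24}, with~\cite{CK23}]\label{thm.CK}
The cubical set $NH$ is a Kan complex, the inclusion $|N_1H|\to|NH|$ is a homotopy equivalence, and there are natural isomorphisms $A_k(H)\cong\pi_k(|NH|)\cong\pi_k(|N_1H|)$.
\end{theorem}

We use the Kan property only in the following standard form. It follows from the fact that geometric realization is a Quillen equivalence between cubical sets and spaces (see~\cite{C06,CK23}).
\begin{enumerate}
\item[\textbf{(K)}] Let $Y$ be a Kan complex and $\varphi:[0,1]^j\to|Y|$ a continuous function whose restriction to the boundary is the realization of a cubical map. Then $\varphi$ is homotopic, relative to the boundary, to the realization of a $j$-cube of $Y$.
\end{enumerate}

\begin{definition}
Let $P$ be a union of faces of the tiling of $\R^k$ by unit cubes. A \textbf{labeling} of $P$ assigns a $j$-cube of $NH$ to each $j$-face of $P$, compatibly with taking faces. It is $M$-stable if all its labels are.
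\end{definition}

A labeling is a cubical map, so it has a cellular realization $P\to|NH|$. By juxtaposing labels, the $M$-stable labelings of a box $\prod_i[0,n_i]$ correspond exactly to the maps $\prod_i\I{0,2Mn_i}\to H$. When $H$ is finite, there are finitely many $M$-stable cubes of each dimension.

\begin{theorem}[\cite{S53}]\label{thm.serre}
Let $Z$ be simply connected and homotopy equivalent to a CW complex with finitely many cells in each dimension. Then the groups $\pi_k(Z)$ are finitely generated. If $\pi_j(Z)$ is finite for all $j<k$, the Hurewicz homomorphism $\pi_k(Z)\to H_k(Z;\Z)$ has finite kernel and cokernel.
\end{theorem}

\section{Block-gluing of $X_G^d$ and contraction times}\label{sec.reduction}

In this section we reduce the problem to reflexive graphs. The link between gluing and distances in $\Delta_G$ is due to~\cite{CM18,GHO22}.

\begin{definition}\label{def.HG}
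Let $\widehat G$ be the reflexive graph whose vertices are the pairs $(a,b)$ with $a\sim b$ in $G$, where $(a,b)\sim(a',b')$ when $a\sim b'$ and $a'\sim b$. We denote by $H_G$ a connected component of $\widehat G$.
\end{definition}

The graph $\widehat G$ is the looped part of the usual exponential graph of $G$ by an edge. Two pairs with the same first entry, or the same second entry, are adjacent. Since $G$ is connected, every pair is connected to $(a,b)$ or to $(b,a)$. Exchanging the entries is an automorphism, so $H_G$ is well defined up to isomorphism.

\begin{proposition}\label{prop.reduction}
Let $d=m+1\ge2$. Let $H=H_G$, or let $H=G$ if $G$ is reflexive. There is a constant $C$ such that for all $n\ge1$,
\[\gamma_G^d(n)\le2\tau_H^m(n)+C\qquad\text{and}\qquad\tau_H^m(n)\le\gamma_G^d(n+3)+C.\]
The phase of $X_G^d$ is $2$ if $G$ is bipartite and $1$ otherwise.
\end{proposition}

\begin{proof}
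For $a\sim b$, the \emph{chessboard} $[a,b]$ is the map equal to $a$ on even sites and to $b$ on odd sites. Put $B=\I{0,n}^m$, and let $\chi(n)$ be the largest distance in $\Delta_G(B)$ from a vertex to the set of chessboards. Let $\rho:\Z\to\I{0,n}$ be the distance to $2n\Z$. It is a graph homomorphism, which we apply to vectors coordinatewise.
\begin{enumerate}
\item \textbf{We have $\chi(n)\le\tau_H^m(n)\le\chi(n)+1$:}
for $H=G$ this holds because constants are chessboards and $[a,b]\sim[a,a]$. Let $H=H_G$. The maps $g:B\to\widehat G$ correspond to the ordered edges $(f,f')$ of $\Delta_G(B)$, by setting $g=(f,f')$ on even sites and $g=(f',f)$ on odd sites.

Every $f$ has a neighbor, namely $x\mapsto f(\rho(x+e_1))$. Take a contraction $B\times\I{0,T}\to\widehat G$ of the corresponding $g$. Keeping the first entry at the even sites of $B\times\I{0,T}$ and the second at the odd sites gives a walk from $f$ to a chessboard. This is the first inequality.

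Conversely, let $g$ correspond to $(f_0,f_1)$. Take a walk $f_1,\dots,f_{T+1}=[a,b]$ with $T\le\chi(n)$ and put $f_{T+2}=[b,a]$. The edges $(f_0,f_1),(f_2,f_1),(f_2,f_3),\dots$ give a contraction of $g$ in time $T+1$.

\item \textbf{Upper bound on the gap:}
we have $[a,b]\sim[b,c]$ whenever $a\sim b\sim c$. So there is $C_0$ such that any two chessboards are joined in $\Delta_G(\Z^m)$ by a walk of length at most $C_0$, whose parity can be prescribed if $G$ is not bipartite.

Consider two blocks of size $n$ at distance $\delta\ge2\chi(n)+C_0$. By symmetry, assume that the bottom of the second is $\delta$ units above the top of the first. Extend each block to size $n+1$, then to a configuration by composing with a translate of $\rho$. Each horizontal hyperplane of these configurations is within distance $\chi(n)$ of a chessboard. Walks can be lengthened by $2$, so the two facing hyperplanes are joined by a walk of length $\delta$ or $\delta+1$, and by one of length $\delta$ if $G$ is not bipartite. This walk glues the two half-spaces. If $G$ is bipartite, parity excludes phase $1$.

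\item \textbf{Lower bound on the gap:}
let $f:B\to G$. The configuration $(x,j)\mapsto f(\rho(x+je_1))$ contains a block of size $n+3$ with top face $\I{-1,n+1}^m\times\{0\}$. Glue to it a chessboard block placed directly above, at distance $\gamma_G^d(n+3)+1$. After the allowed translation, this block still lies over $B$. Hence $\chi(n)\le\gamma_G^d(n+3)+2$.\qedhere
\end{enumerate}
\end{proof}

\section{When $d>\kappa(G)$, the gap function is linear}\label{sec.linear}

\begin{theorem}\label{thm.linear}
Let $H$ be a finite connected reflexive graph. If $A_k(H)$ is infinite for some $k\le m$, then $\tau_H^m(n)=\Theta(n)$.
\end{theorem}

\begin{proof}
Take $k$ minimal. It suffices to bound $\tau_H^k$ from below.
\begin{enumerate}
\item \textbf{The case $k=1$:}
some element of $A_1(H)$ has a shortest representative of length at least $n$. Let $p$ be its prefix of length $n$. A contraction of $p$ in time $T$ is a rectangle with bottom side $p$ and constant top side. We can therefore replace $p$ by the two vertical sides without changing the class in $A_1(H)$. By minimality, $2T\ge n$.

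\item \textbf{A conserved flux when $k\ge2$:}
the universal cover $Z$ of $|NH|$ has finitely many sheets. By Theorems~\ref{thm.CK} and~\ref{thm.serre}, some $\alpha\in\pi_k(Z)$ has a Hurewicz image of infinite order. Choose a rational cellular $k$-cocycle $\omega$ on $Z$ with value $1$ on $\alpha$. By~(K), for some $M$ the image of $\alpha$ in $\pi_k(|NH|)$ is represented by an $M$-stable cube $a$ whose faces are all constant, equal to $o$. The $M$-stable $k$-cubes have finitely many lifts to $Z$, so $|\omega|\le C$ on these lifts for some $C$.

\item \textbf{Conclusion:}
labeling every $k$-face of $[0,n]^k$ by $a$ gives a map $\I{0,2Mn}^k\to H$. Suppose that it contracts in time $2Mq$, where $q\ge1$ is an integer. The contraction is an $M$-stable labeling of $[0,n]^k\times[0,q]$. Lift its realization to $Z$, sending the origin to the base point. The $(k-1)$-skeleton of the bottom is connected and is sent to $o$, so it lifts to the base point. Hence $\omega$ has value $n^k$ on the bottom. Its value on the top is $0$, and its absolute value on the sides is at most $2kCn^{k-1}q$. Since $\omega$ is a cocycle, $q\ge n/(2kC)$. Monotonicity in $n$ finishes the proof.\qedhere
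\end{enumerate}
\end{proof}

\section{When $d\le\kappa(G)$, $\gamma_G^d(n)=O(\log^{d-1}n)$}\label{sec.upper}

We first contract a subdivided version of a map in bounded time. We then remove the subdivision, one direction at a time.

\begin{definition}
An \textbf{$L$-slowdown} is a non-decreasing surjection $\psi:\I{0,N}\to\I{0,n}$ whose fibers have at most $L$ elements.
\end{definition}

\subsection{Contracting after a slowdown}

The next lemma is a discrete form of the argument of~\cite{FW13}.

\begin{lemma}\label{lem.bounded}
Let $H$ be finite, connected and reflexive, with $A_1(H),\dots,A_m(H)$ finite. There is $L$ such that for all $n\ge1$ and all maps $f:\I{0,n}^m\to H$, there is an $L$-slowdown $\psi$ for which $f\circ(\psi\times\dots\times\psi)$ contracts in time $L$.
\end{lemma}

\begin{proof}
We define integers $1=M_0\le M_1\le\dots\le M_{m+1}$ which depend only on $H$. Given $M_{j-1}$, there are finitely many $M_{j-1}$-stable labelings of $\partial[0,1]^j$. If $j\le m$, the continuous extensions $[0,1]^j\to|NH|$ of each of them form at most $|A_j(H)|$ homotopy classes relative to the boundary. By~(K) we can choose $M_j$ so that each class contains an $M_j$-stable cube. If $j=m+1$, we only require that each of these labelings which has a continuous extension bounds some $M_j$-stable cube.

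Let $P=[0,n]^m\times[0,1]$. Label its bottom by the restrictions of $f$ to unit cubes, which are $1$-stable, and label its top by a constant. Since the bottom is contractible and $|NH|$ is connected, the realization extends to a continuous $\varphi:P\to|NH|$.

For $j=1,\dots,m$ in turn, deform $\varphi$ on each $j$-face outside the top and bottom, relative to the boundary of that face, into an $M_j$-stable cube. The homotopy extension property extends this deformation to $P$, with the top and bottom fixed. After these steps, the boundary of each $(m+1)$-face has an $M_m$-stable labeling which extends continuously, so it bounds an $M_{m+1}$-stable cube.

We have obtained an $M_{m+1}$-stable labeling of $P$. With $L=2M_{m+1}$, this is a map $\I{0,Ln}^m\times\I{0,L}\to H$. Its top is constant, and its bottom is $f$ composed with an $L$-slowdown in each coordinate.
\end{proof}

\subsection{Removing one slowdown}

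The halving in the next proof is inspired by the dichotomic process of~\cite{GHO22}. What allows us to iterate the lemma is that its bound is linear in $T$ and does not depend on the graph.

\begin{lemma}\label{lem.slow}
Let $p$ be a walk of length $n\ge1$ in a reflexive graph, and $\psi:\I{0,N}\to\I{0,n}$ an $L$-slowdown. If $p\circ\psi$ contracts to a vertex $o$ in time $T\ge1$, then $p$ contracts to $o$ in time at most $5LT(1+\log n)$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item \textbf{Reparametrization:}
let $q$ be a walk, and let $\phi,\phi'$ be $1$-Lipschitz functions from an integer interval to the domain of $q$, with $|\phi-\phi'|\le b$. Then $q\circ\phi$ and $q\circ\phi'$ are homotopic in time $b$, by a homotopy fixing the sites where $\phi=\phi'$. Indeed, at time $j$ we compose $q$ with the median of $\phi-j$, $\phi'$ and $\phi+j$.

\item \textbf{Arches:}
let $w_y$ be the walk of length $T$ followed by the site $y\in\I{0,N}$ during the contraction of $p\circ\psi$. It goes from $p_{\psi(y)}$ to $o$, and it is pointwise adjacent to $w_{y\pm1}$. For $y\le y'$, define the \emph{arch}
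\[W(y,y')=w_y^{-1}\odot\big(p_{\psi(y)}\cdots p_{\psi(y')}\big)\odot w_{y'}.\]
This is a closed walk at $o$. We call $\ell=\psi(y')-\psi(y)$ its \emph{span}. As $z$ decreases from $y'$ to $y$, the walks
\[W_z=w_y^{-1}\odot\big(p_{\min(j,\psi(z))}\big)_{\psi(y)\le j\le\psi(y')}\odot w_z\]
form a homotopy with fixed endpoints which starts at $W(y,y')$.

\item \textbf{Short arches:}
if $\ell\le2T$, we reach $W_y$ in time $y'-y\le L(\ell+1)\le3LT$. The walk $W_y$ has the form $w_y\circ\phi$, so by Step~1 it contracts to $o$ in time $T$ with fixed endpoints.

\item \textbf{Splitting a long arch:}
if $\ell>2T$, we reach in time at most $2LT$ a walk $W_z$ with $\psi(z)=\psi(y')-2T$. Its middle part ends with a pause of length $2T$. Choose $y^*\in\I{y,z}$ with $\psi(y^*)=\lfloor(\psi(y)+\psi(z))/2\rfloor$. By Step~1, we can move the pause to $p_{\psi(y^*)}$ in time $2T$, and then turn it into $w_{y^*}\odot w_{y^*}^{-1}$ in time $T$. In total time at most $5LT$, we have obtained
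\[W(y,y^*)\odot W(y^*,z),\]
and both of these arches have span at most $\ell/2$.

\item \textbf{Conclusion:}
all these homotopies fix the endpoints, so they can be applied simultaneously to consecutive arches. Starting from $W(0,N)$, all arches are short after at most $\log n$ rounds. Hence $W(0,N)$ contracts to $o$ in time at most $5LT(1+\log n)$. Restricting this contraction to the subwalk $p$ proves the lemma.\qedhere
\end{enumerate}
\end{proof}

\subsection{The gap function is polylogarithmic}

\begin{theorem}\label{thm.upper}
Let $H$ be a finite connected reflexive graph. If $A_1(H),\dots,A_m(H)$ are finite, then $\tau_H^m(n)=O(\log^mn)$.
\end{theorem}

\begin{proof}
Take $f:\I{0,n}^m\to H$, and let $L$ and $\psi:\I{0,N}\to\I{0,n}$ be given by Lemma~\ref{lem.bounded}. Set
\[f_j(x)=f\big(x_1,\dots,x_j,\psi(x_{j+1}),\dots,\psi(x_m)\big).\]
The map $f_0$ contracts in time $L$. Read along its $j$-th coordinate, $f_j$ is a walk $p$ in the reflexive graph $\Delta_H(\I{0,n}^{j-1}\times\I{0,N}^{m-j})$, and $f_{j-1}$ is the walk $p\circ\psi$. We apply Lemma~\ref{lem.slow} for $j=1,\dots,m$, each time with $o$ a constant map. It follows that $f=f_m$ contracts in time at most $L\,(5L(1+\log n))^m$.
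\end{proof}

Theorem~\ref{thm.A} follows from Proposition~\ref{prop.reduction} and Theorems~\ref{thm.linear} and~\ref{thm.upper}.

\begin{remark}\label{rem.reflexive}
If $G$ is reflexive, the same proof applies with $H=G$. Hence $\kappa(G)$ is then also the least $k$ for which $A_k(G)$ is infinite.
\end{remark}

\begin{corollary}\label{cor.decide}
There is an algorithm which, given $d$ and a graph $G$ whose square cover is finite, decides whether $\gamma_G^d(n)=\Theta(n)$.
\end{corollary}

\begin{proof}
By~\cite{GHO22}, $\gamma_G^2(n)=O(\log n)$, so $A_1(H_G)$ is finite by Theorem~\ref{thm.A}. Coset enumeration then constructs the universal cover of the $d$-skeleton of $|N_1H_G|$, which is a finite complex. By Theorems~\ref{thm.CK} and~\ref{thm.serre}, we have $d\le\kappa(G)$ exactly when its rational homology vanishes in degrees $2,\dots,d-1$. This is decided by linear algebra.
\end{proof}

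\section{Every critical dimension occurs}\label{sec.spheres}

Our examples are suspensions and mapping cones of graphs. These constructions are studied in~\cite{L21,CK26}, and the homotopy computations of this section are variants of results found there. We include the short proofs.

\subsection{Tori and graphs with levels}

\begin{lemma}\label{lem.torus}
Let $N\ge5$, and let $\mathbb T_N^m$ be the reflexive graph on $(\Z/N\Z)^m$ with edges $y\sim y\pm e_i$. Winding numbers give an isomorphism $A_1(\mathbb T_N^m)\cong\Z^m$, and $A_j(\mathbb T_N^m)$ is trivial for $j\ge2$.
\end{lemma}

\begin{proof}
Closed walks of length four do not wind, so maps from $\Z^j$ and their homotopies lift to the reflexive grid $\Z^m$. The lift of a map which is constant outside a box is itself constant outside that box, unless $j=1$ and some winding number is non-zero. Such a lift contracts to this constant, by moving one coordinate at a time towards it.
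\end{proof}

\begin{notation}
Suppose that each vertex of a reflexive graph $H$ has a \textbf{level} in $\I{0,R+1}$, and that the levels of adjacent vertices differ by at most $1$. We write $H^-$, $H^+$ and $H^0$ for the subgraphs induced on the levels in $\I{0,R}$, $\I{1,R+1}$ and $\I{1,R}$ respectively.
\end{notation}

Recall that a continuous function between connected spaces is $R$-connected if it is bijective on $\pi_j$ for $j<R$ and surjective on $\pi_R$.

\begin{lemma}\label{lem.levels}
The subcomplexes $|N_1H^-|$ and $|N_1H^+|$ intersect in $|N_1H^0|$, and the inclusion of their union in $|N_1H|$ is $R$-connected.
\end{lemma}

\begin{proof}
The first claim is immediate. A cube $\{0,1\}^j$ with $j\le R$ has diameter at most $R$, so its image cannot meet both levels $0$ and $R+1$. Hence the union contains the $R$-skeleton.
\end{proof}

\subsection{Discrete spheres}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
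Fix $d\ge2$ and put $R=d+1$. Let $Y_1=\mathbb T_5^1$. The reflexive graph $Y_{j+1}$ has a vertex $(a,l)$ at level $l$ for each $a\in Y_j$ and $l\in\I{1,R}$, with $(a,l)\sim(a',l')$ when $a\sim a'$ and $|l-l'|\le1$. It also has two \emph{poles} at levels $0$ and $R+1$, adjacent to all the vertices of level $1$ and of level $R$ respectively.
\begin{enumerate}
\item \textbf{We have $\kappa(Y_d)=d$:}
moving all vertices one level at a time contracts each of $Y_{j+1}^-$ and $Y_{j+1}^+$ to its pole in time $R$. It also deformation retracts $Y^0_{j+1}$ onto a copy of $Y_j$. By Theorem~\ref{thm.CK} and Whitehead's theorem, the union in Lemma~\ref{lem.levels} is thus homotopy equivalent to the suspension of $|N_1Y_j|$. Lemma~\ref{lem.torus} gives $|N_1Y_1|\simeq S^1$. Since suspension preserves $R$-connectedness, we obtain by induction an $R$-connected function $S^d\to|N_1Y_d|$. So $A_k(Y_d)$ is trivial for $k<d$ and $A_d(Y_d)\cong\Z$. We conclude by Remark~\ref{rem.reflexive}.

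\item \textbf{A bounded gap in dimension two:}
take $d=2$, $R=3$ and $Y=Y_2$. This graph has $17$ vertices, and $\gamma_Y^3(n)=\Theta(n)$ by Step~1. We show that $\tau_Y^1(n)\le11$, which suffices by Proposition~\ref{prop.reduction}.

Cut a walk at its visits to the poles. We transform all the pieces simultaneously and keep these visits fixed. A piece which does not contain both poles contracts to a pole in time $3$. Any other piece goes, up to reversal, from level $0$ to level $4$ with no pole in between. Let $l_i\le i$ be the level of its $i$-th vertex. At time $t\le4$, replace this level by $\max(l_i,\min(i,t))$, keeping the coordinate in $\mathbb T_5^1$ until the vertex reaches the pole. At time $4$, only three vertices of the piece are not poles. Their coordinates form a walk of length two in $\mathbb T^1_5$, which contracts to $0$ in time $3$.

The whole walk now lies on the path formed by the two poles and the vertices $(0,l)$. It contracts along this path in time $4$.\qedhere
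\end{enumerate}
\end{proof}

The values $\kappa=1$ and $\kappa=\infty$ are attained by $\mathbb T_5^1$ and by a single looped vertex.

\section{A $\Theta(\log^{d-1}n)$-block gluing Hom shift}\label{sec.sharp}

In this section we prove Theorem~\ref{thm.C}. We fix $m=d-1$ and put $\beta=1/(m+2)$.

\subsection{The graph}

\begin{definition}
The reflexive graph $K$ has levels $0,\dots,m+2$. Level $0$, the \textbf{base}, is $\mathbb T_5^m$. Each level $l\in\I{1,m+1}$ is a copy of $\mathbb T_{10}^m$, with vertices written $(y,l)$. Level $m+2$ is a single vertex, the \textbf{apex}. The edges between levels join $(y,1)$ to the base vertex $\lfloor y/2\rfloor$ (taken coordinatewise), $(y,l)$ to $(y,l+1)$, and $(y,m+1)$ to the apex.
\end{definition}

So $K$ is a cone over a torus, and its sections are twice as wide as its base.

\begin{lemma}\label{lem.K}
The groups $A_1(K),\dots,A_m(K)$ are trivial.
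\end{lemma}

\begin{proof}
We use Lemma~\ref{lem.levels} with $R=m+1$. Moving vertices up contracts $K^+$. Moving them down deformation retracts $K^-$ onto the base and $K^0$ onto level $1$. Under these retractions the inclusion $K^0\to K^-$ becomes $y\mapsto\lfloor y/2\rfloor$, which preserves winding numbers. By Lemma~\ref{lem.torus}, Theorem~\ref{thm.CK} and Whitehead's theorem, $|N_1K^-|$ deformation retracts onto $|N_1K^0|$. Hence $|N_1K^-|\cup|N_1K^+|$ deformation retracts onto $|N_1K^+|$, which is contractible.
\end{proof}

Theorem~\ref{thm.upper} gives $\tau_K^m(n)=O(\log^mn)$. We will show that the map $x\mapsto x\bmod5$ from $\I{0,n}^m$ to the base cannot be contracted faster.

\paragraph*{Sketch of the proof:}
\textit{A segment can leave the base only if it has some slack, meaning that its image advances by less than its length. While a segment stays near the base, it gains slack only through its two ends, at bounded speed. The key observation is that the slack accumulated in one direction can serve as the time of a homotopy in the other $m-1$ directions. By induction, most segments then need slack of order $\log^{m-1}n$ before they can leave the base. Whenever their slack approaches this amount, we cut them in two. We can do so a number of times of order $\log n$ before they become too short.}

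\medskip
Homotopies in $K$ are not closed under this exchange of space and time, so we work in a larger, continuous class.

\subsection{Sheets}

\begin{definition}
A \textbf{sheet} of dimension $k\ge0$ is a Hausdorff space $\Sigma$, with a local homeomorphism $(x,t):\Sigma\to\R^k\times\R$ and continuous functions $\Phi:\Sigma\to\R^k$ and $h:\Sigma\to[0,\beta)$, satisfying the two conditions below for some $\eta>0$. A continuous path in $\Sigma$ is called Lipschitz when $(x,t)$ is Lipschitz along it.
\begin{enumerate}
\item[\textup{(S1)}] Along every Lipschitz path, $\Phi$ and $h$ are Lipschitz and, almost everywhere,
\[(1+\eta)\|\Phi'\|+|h'|\le(1-h)\big(\|x'\|+|t'|\big).\]
\item[\textup{(S2)}] Every Lipschitz path $[0,1)\to\Sigma$ on which $\sup h<\beta$ has a limit at $1$.
\end{enumerate}
We write $u=x-\Phi$.
\end{definition}

In the application, $\Phi$ is a position over the base and $h$ is a height above it. None of the estimates below depends on $\eta$.

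The charts $(x,t)$ make $\Sigma$ a smooth manifold. We write $p\cdot v$ for the maximal flow of $\partial/\partial t$, and call $v\mapsto p\cdot v$ the \textbf{trajectory} of $p$. The flow is continuous and its domain is open. By (S1), $\Phi$ and $h$ are $1$-Lipschitz along trajectories. By (S2), a trajectory can stop at a finite time only if $h$ tends to $\beta$. In particular $p\cdot v$ is defined whenever $|v|<\beta-h(p)$.

The next lemma exchanges a space direction for time. Its change of variables is similar to the partial inverse of a monotone operator~\cite{S83}.

\begin{lemma}\label{lem.exchange}
Let $\Sigma$ be a sheet of dimension $k\ge1$, let $t_0\in\R$ and $i\in\I{1,k}$. The set $\{t=t_0\}$ is a sheet of dimension $k-1$, with space coordinates $\hat x=(x_l)_{l\ne i}$, time coordinate $u_i$, and functions $\hat\Phi=(\Phi_l)_{l\ne i}$ and $h$.
\end{lemma}

\begin{proof}
On this set, $x$ is a local homeomorphism to $\R^k$. In a convex chart, $\Phi_i$ is a $(1+\eta)^{-1}$-Lipschitz function of $x$ by (S1). Thus $x\mapsto x-\Phi_ie_i$ is the identity minus a strict contraction. It is a bi-Lipschitz homeomorphism onto an open set, with constants depending only on $\eta$. Hence $(\hat x,u_i)$ is a local homeomorphism, and it defines the same Lipschitz paths as $x$. Since $\{t=t_0\}$ is closed, (S2) is inherited. Along a Lipschitz path we have $|x_i'|\le|u_i'|+|\Phi_i'|$, so
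\[(1+\eta)\big(\|\hat\Phi'\|+|\Phi_i'|\big)+|h'|\le(1-h)\big(\|\hat x'\|+|u_i'|\big)+|\Phi_i'|.\]
Subtracting $(1+\eta)|\Phi_i'|$ gives (S1).
\end{proof}

\begin{definition}
A \textbf{slice} is a continuous function $s:D\to\Sigma$, where $D\subset\R^k$ is open and bounded, such that $x(s(z))=z$ for all $z$ and $t\circ s$ is constant. An \textbf{$i$-segment} is a closed segment contained in $D$ and parallel to $e_i$. Its \textbf{slack} for $s$ is the increase of $u_i\circ s$ along it.
\end{definition}

\begin{lemma}\label{lem.slack}
The function $u_i\circ s$ is strictly increasing along every $i$-segment. On an $i$-segment of length at least $1$ and slack at most $\eps$, we have $h\circ s\le\eps$, and $u_l\circ s$ varies by at most $\eps$ for every $l\ne i$.
\end{lemma}

\begin{proof}
Parametrize the segment by $x_i$. By (S1), $u_i'\ge1-|\Phi_i'|\ge\eta/(1+\eta)$, and
\[u_i'\ge h+|h'|+\sum_{l\ne i}|u_l'|.\]
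Integrate this inequality. On a segment of length at least $1$, we have $\max h\le\int h+\int|h'|$.
\end{proof}

\subsection{Most taut points escape slowly}

\begin{definition}
Let $s:D\to\Sigma$ be a slice and $z\in D$.
\begin{itemize}
\item The point $z$ is \textbf{$(r,\eps)$-taut} if $h(s(z))\le\eps$ and, for every $i$, the set $z+[-r,r]e_i$ is an $i$-segment of slack at most $\eps$.
\item The point $z$ \textbf{escapes within time $T$} if there is $v\in[-T,T]$ such that $s(z)\cdot v$ is defined and $h(s(z)\cdot v)>\beta/2$.
\end{itemize}
\end{definition}

If $z$ does not escape within time $T$, the trajectory of $s(z)$ is defined on all of $[-T,T]$. We write $|D|$ for Lebesgue measure, which on $\R^0$ is counting measure.

\begin{proposition}\label{prop.escape}
For every $k\ge0$ there are $c_k,\delta_k>0$ and $r_k\ge2$, depending only on $k$ and $\beta$, with the following property. For every slice $s:D\to\Sigma$ of a sheet of dimension $k$ and every $r\ge r_k$, the set of $(r,\beta/8)$-taut points which escape within time $c_k\log^kr$ has measure at most $r^{-\delta_k}|D|$.
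\end{proposition}

\begin{proof}
For $k=0$, take $c_0=\beta/4$. The set is then empty, since $h$ is $1$-Lipschitz along trajectories. Let $k\ge1$, assume the statement for $k-1$, and put
\[\lambda=r^{1/4},\qquad\sigma=\tfrac12c_{k-1}\log^{k-1}\lambda,\qquad\eps=\beta/40,\qquad\zeta=\beta/32.\]
For $r$ large, $\lambda\ge r_{k-1}$ and $\sigma\ge\beta/8=4\zeta$. (When $k=1$, we have $\sigma=\beta/8$.)
\begin{enumerate}
\item \textbf{Few segments of small slack are high.}
For any slice $s:D\to\Sigma$, call a segment \emph{high} if $h\circ s>\beta/2$ somewhere on it. Let $E_i(s)$ be the set of $(\lambda,\eps)$-taut points which lie on a high $i$-segment of slack at most $\sigma$. We claim that
\begin{equation}\label{eq.E}
|E_i(s)|\le4\lambda^{-\delta_{k-1}}|D|.
\end{equation}
Let $\Sigma'$ be the sheet given by Lemma~\ref{lem.exchange}, for the direction $i$ and the time of $s$. Fix $b\in\R$, and view $D_b=\{z\in D:z_i=b\}$ as an open subset of $\R^{k-1}$. For $a\in\eps\Z$, put
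\[D_{b,a}=\{z\in D_b:\ h(s(z))<\beta/2,\ |u_i(s(z))-a|<2\eps\}.\]
Each point belongs to at most four of these open sets. For $z\in D_{b,a}$, follow the trajectory of $s(z)$ \emph{in $\Sigma'$} until its time coordinate $u_i$ equals $a$. This is possible since $2\eps<\beta/2$, and it defines a slice $s^a:D_{b,a}\to\Sigma'$. The values of $h$ and $\hat\Phi$ at $s^a(z)$ and at $s(z)$ differ by at most $2\eps$.

Take $z\in E_i(s)\cap D_b$, and choose $a\in\eps\Z$ with $|u_i(s(z))-a|\le\eps/2$. By Lemma~\ref{lem.slack}, the segments $z+[-\lambda,\lambda]e_l$ with $l\ne i$ are contained in $D_{b,a}$. Their slack for $s^a$ is at most $\eps+4\eps=\beta/8$, and $h(s^a(z))\le3\eps$. So $z$ is $(\lambda,\beta/8)$-taut for $s^a$.

Along the high $i$-segment through $z$, the coordinates $\hat x$ are constant and $u_i$ is strictly increasing. Its image under $s$ is therefore a piece of the trajectory of $s(z)$ in $\Sigma'$, of duration at most $\sigma$. Hence, for the slice $s^a$, the point $z$ escapes within time
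\[\sigma+\eps\le2\sigma=c_{k-1}\log^{k-1}\lambda.\]
By the induction hypothesis,
\[|E_i(s)\cap D_b|\le\lambda^{-\delta_{k-1}}\sum_a|D_{b,a}|\le4\lambda^{-\delta_{k-1}}|D_b|.\]
Integrating over $b$ gives~\eqref{eq.E}.

\item \textbf{Following segments in time.}
Let now $s$ be the slice of the statement, and put
\[q=\lfloor\sigma/(4\zeta)\rfloor\ge1,\qquad\nu=\lfloor\tfrac14\log r\rfloor,\qquad J=q\nu.\]
For $j\in\I{0,J}$, the formula $s_j(z)=s(z)\cdot(j\zeta)$ defines a slice of $\Sigma$ on an open subset of $D$.

On each line $\Lambda$ parallel to some $e_i$, we define finite families $\mathcal S_j$ of $i$-segments of $s_j$. The family $\mathcal S_0$ consists of the sets $\{z\in\Lambda:ar\le z_i\le(a+1)r\}$, $a\in\Z$, which are contained in $D$ and have slack at most $\sigma$. For $j<J$, we obtain $\mathcal S_{j+1}$ from $\mathcal S_j$ in two operations:
\begin{enumerate}[(i)]
\item if $q$ divides $j$, cut every segment into two segments of equal slack for $s_j$;
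\item discard the segments which are high for $s_j$.
\end{enumerate}
The remaining segments lie in the domain of $s_{j+1}$, because $\zeta<\beta/2$. From $s_j$ to $s_{j+1}$ their slack increases by at most $2\zeta$, since $\Phi_i$ changes by at most $\zeta$ at each end. As $\sigma/2+2q\zeta\le\sigma$, induction shows that every segment of $\mathcal S_j$ has slack at most $\sigma$ for $s_j$. Operation~(i) is performed $\nu$ times, so
\begin{equation}\label{eq.count}
\#\mathcal S_j\le2^\nu\,\frac{|D\cap\Lambda|}{r}\le r^{-3/4}|D\cap\Lambda|,
\end{equation}
where $|D\cap\Lambda|$ denotes length. The cutting points are unique by Lemma~\ref{lem.slack}, so the construction depends measurably on $\Lambda$.

\item \textbf{Most points of these segments have little slack nearby.}
Let $B_{j,i}$ be the set of points $z$ lying on an $i$-segment $S\in\mathcal S_j$ such that the window $z+[-\lambda,\lambda]e_i$ is not contained in $S$, or has slack greater than $\eps$ for $s_j$. On a given $S$, the first case concerns a set of length at most $2\lambda$. Over the other points of $S$, the integral of the slack of the window is at most $2\lambda\sigma$, so the second case concerns a set of length at most $2\lambda\sigma/\eps$. By~\eqref{eq.count} and Fubini's theorem,
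\begin{equation}\label{eq.B}
|B_{j,i}|\le2(1+\sigma/\eps)\,r^{-1/2}|D|.
\end{equation}

\item \textbf{The other taut points stay low.}
Let $z$ be $(r,\beta/8)$-taut for $s$, and assume that it lies in none of the sets $B_{j,i}$ and $E_i(s_j)$. We show by induction on $j\le J$ that, for every $i$, it lies on an $i$-segment of $\mathcal S_j$. For $j=0$ this follows from tautness, since $\beta/8\le\sigma$.

Assume that it holds for $j$. Since $z\notin B_{j,i}$ for all $i$, each of its $k$ windows has slack at most $\eps$. By Lemma~\ref{lem.slack}, $h(s_j(z))\le\eps$, and so $z$ is $(\lambda,\eps)$-taut for $s_j$. Since $z\notin E_i(s_j)$, no $i$-segment of $\mathcal S_j$ containing $z$ is high. Neither such a segment nor its halves are discarded, which gives the claim for $j+1$.

We have also obtained $h(s_j(z))\le\eps$ for all $j\le J$. Therefore $h(s(z)\cdot v)\le\eps+\zeta<\beta/2$ for all $v\in[0,J\zeta]$.

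\item \textbf{Conclusion.}
Negative times are treated by replacing $t$ with $-t$. We have $J\zeta\ge\sigma\nu/8\ge c_k\log^kr$ for a suitable $c_k>0$ and all large $r$. By~\eqref{eq.E} and~\eqref{eq.B}, the $(r,\beta/8)$-taut points which escape within this time have measure at most
\[2k(J+1)\Big(2(1+\sigma/\eps)\,r^{-1/2}+4r^{-\delta_{k-1}/4}\Big)|D|.\]
Since $J$ and $\sigma$ are $O(\log^kr)$, this is at most $r^{-\delta_k}|D|$ for $\delta_k=\min(1/4,\delta_{k-1}/8)$ and $r$ large enough in terms of $k$ and $\beta$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Lower bound on the gap function}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
By Proposition~\ref{prop.reduction}, Lemma~\ref{lem.K} and Theorem~\ref{thm.upper}, it remains to show that $\log^mn=O(\tau_K^m(n))$. There is a homotopy $F:\I{0,n}^m\times\I{0,T}\to K$ from $x\mapsto x\bmod5$ to the constant map at the apex, with $T\le\tau_K^m(n)+m+2$. Extend $F$ to $\Z^{m+1}$ by nearest-point projection.
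\begin{enumerate}
\item \textbf{Coordinates on $K$:}
let $h=0$ on the base and $h=\beta$ on all other vertices. Away from the apex, define $\theta$ with values in $\R^m/5\Z^m$ by
\[\theta(b)=b\ \text{ on the base},\qquad\theta(y,l)=\lfloor y/2\rfloor+\beta\,(y\bmod2),\]
where $y\bmod2\in\{0,1\}^m$. If $a\sim b$ and neither is the apex, then $\theta(b)-\theta(a)$ has a unique representative $\xi(a,b)\in\R^m$ such that
\begin{equation}\label{eq.edge}
\|\xi(a,b)\|+|h(a)-h(b)|+\max(h(a),h(b))\le1.
\end{equation}
Indeed, the three terms are at most $1,0,0$ for an edge of the base. They are at most $m\beta,\beta,\beta$ for an edge from the base to level $1$, and at most $1-\beta,0,\beta$ for the other edges.

\item \textbf{Interpolation:}
let $\bar h:\R^{m+1}\to[0,\beta]$ be the extension of $h\circ F$ which is multi-affine on every unit cube, and let $\Omega=\{\bar h<\beta\}$. A closed unit cube which meets $\Omega$ has a vertex sent to the base. Its diameter is $m+1$, so none of its vertices is sent to the apex.

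Around each two-dimensional face of such a cube, the sum of the vectors $\xi$ lies in $5\Z^m$ and has norm at most $4$, so it vanishes. Hence $\theta\circ F$ lifts to $\R^m$ on the vertices of the cube, with increments $\xi$. Interpolate this lift multi-affinely and reduce modulo $5\Z^m$. The results agree on common faces and define a continuous function $\bar\theta:\Omega\to\R^m/5\Z^m$.

Inside a cube, a multi-affine function and its $i$-th partial derivative are convex combinations of their values on the edges of direction $i$. The weights are the same, and depend only on the other coordinates. Averaging~\eqref{eq.edge} therefore gives, on each of these cubes,
\begin{equation}\label{eq.partial}
\|\partial_i\bar\theta\|+|\partial_i\bar h|\le1-\bar h\qquad(1\le i\le m+1).
\end{equation}

\item \textbf{The sheet:}
put $\eta=\beta/(8n)$ and
\[\Sigma=\{(x,t,y)\in\Omega\times\R^m:\ y\bmod5=\bar\theta(x,t)\},\qquad\Phi=\frac{y}{1+\eta},\qquad h=\bar h(x,t).\]
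The projection $\Sigma\to\Omega$ is a covering. Condition (S1) follows from~\eqref{eq.partial} and the chain rule on each cube. A Lipschitz path on which $\sup h<\beta$ projects to a path which converges in $\Omega$, so it converges in $\Sigma$. This is (S2), and $\Sigma$ is a sheet of dimension $m$.

\item \textbf{Conclusion:}
on $D=(0,n)^m$, consider the slice $s(z)=(z,0,z)$. We have $h\circ s=0$, and every segment has slack at most $n\eta=\beta/8$. So all points of $(n/4,3n/4)^m$ are $(n/4,\beta/8)$-taut, and they have measure $2^{-m}|D|$. By Proposition~\ref{prop.escape}, for $n$ large one of them, say $z$, does not escape within time $c_m\log^m(n/4)$. The trajectory of $s(z)$ is defined up to that time. It is not defined at time $T$, because $\bar h(z,T)=\beta$. Hence
\[\tau_K^m(n)+m+2\ge T>c_m\log^m(n/4).\qedhere\]
\end{enumerate}
\end{proof}

\section{Open problems}\label{sec.open}

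Theorems~\ref{thm.A} and~\ref{thm.C} determine the largest sublinear gap in each dimension. They do not describe the smaller ones.

\begin{question}
For $d\ge3$, which growth rates between $\log n$ and $\log^{d-1}n$ are gap functions of $d$-dimensional Hom shifts? Does every $\log^kn$ with $1\le k<d-1$ occur?
\end{question}

We proved that the gap of $Y_d$ in dimension $d$ is bounded when $d=2$. For larger $d$ we only have the bound $O(\log^{d-1}n)$.

\begin{question}
For every $d\ge3$, is there a graph whose gap is bounded in dimension $d$ and linear in dimension $d+1$?
\end{question}

\end{document}
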